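\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\M}{M}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{Linear Factors of Lozenge Tiling Functions for Hexagons with Dents on Four Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove unit triangles from arbitrary positions along the four non-horizontal sides of a hexagon, and study the $q$-weighted number of lozenge tilings as a function of the width. We find its linear factors, with their exact multiplicities, and determine all cases in which it is a product formula. The results hold for arbitrary staircase sides, and contain theorems of Condon and Lai on dents along two sides.
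\end{abstract}

\section{Introduction}

Draw the triangular lattice with one family of lines horizontal. A \emph{lozenge} consists of two unit triangles with a common edge, and is \emph{vertical} if that edge is horizontal. A \emph{tiling} of a region is a partition of its unit triangles into lozenges. By MacMahon's theorem \cite{Ma}, the hexagon with horizontal sides $a$ and other sides $m$ and $n$ has
\[
\prod_{i=1}^m\prod_{j=1}^n\frac{a+i+j-1}{i+j-1}
\]
tilings, a product of linear factors in the width $a$.

Condon \cite{Co} showed that this persists when unit triangles, called \emph{dents}, are removed anywhere along the northwest and northeast sides: the number of tilings is an explicit product of linear factors in $a$ times a number independent of $a$. He also reported that the pattern appeared to break down when other sides were dented. We allow dents on all four non-horizontal sides, and determine exactly how much of the product survives.

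Number the horizontal lattice lines $0,\dots,N$ from south to north, and call the space between lines $h-1$ and $h$ \emph{strip} $h$. Measure the horizontal coordinate $x$ in half-units. A \emph{profile} is a function $L:\{0,\dots,N\}\to\mathbb Z$ with $L(h)-L(h-1)=\pm1$. It \emph{leans east} in strip $h$ if the sign is $+$, and \emph{leans west} otherwise. Two profiles are \emph{compatible} if they are congruent modulo $2$.

Fix compatible profiles $L,R$, and two sets of strips. Take the lattice region between the broken lines $L-a$ and $R+a$. Remove the westmost triangle from each strip of the first set and the eastmost triangle from each strip of the second, and call the result $H_a$. We only consider integers $a$ for which $L-a\le R+a$, no strip is empty before denting, and no triangle is removed twice. If $L$ leans first west and then east, and $R$ first east and then west, then $H_a$ is a hexagon with arbitrary dents on its four non-horizontal sides.

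Following Lai \cite{La20}, we give a vertical lozenge centered at $x$ the weight
\[
w(x)=Xq^x+Yq^{-x},
\]
and give the other lozenges weight $1$. The \emph{tiling function} $\M(H_a)$ is the sum, over all tilings, of the product of the lozenge weights. The case $X=Y=\frac12$, $q=1$ is the \emph{plain count}, and the case $X=1$, $Y=0$ is the \emph{volume weight}. We write $\br n=(q^n-q^{-n})/(q-q^{-1})$.

Our main result writes $\M(H_a)$ as an explicit product of factors $\br{a-k}$ times a factor of explicit degree, and shows that no further linear factor can be extracted for the volume weight. We then list all families for which the remaining factor is constant. Among hexagons there is essentially just one besides Condon's. Apart from regions that split along a horizontal line, dents on three or four of the non-horizontal sides never give a product formula.

The closest earlier result is the weighted form of Condon's theorem, found independently by Lai \cite[Theorem 1.1]{La20}. Fulmek \cite{Fu} reproved it with lattice paths, and Lai recently applied it to hexagons with holes \cite{La26}. Ciucu and Fischer \cite{CF} treat arbitrary dents, but their formulas are unevaluated Pfaffians and determinants. Lai has asked which regions have product formulas for the volume weight \cite[Problem 2]{La21}; we answer this for the dependence of $H_a$ on its width. Our regions also encode the principal specializations of skew Schur functions. For these, the order of vanishing at $a=0$ was studied by Stanley \cite{St} and determined by Chen and Yang \cite{CY}. For generic $q$ we obtain the order at every integer.

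\section{Further Background}

Let $U=\{u_1<\dots<u_n\}$ and $V=\{v_1<\dots<v_n\}$ be subsets of $\{1,\dots,N\}$. Write $U\le V$ if $u_i\le v_i$ for all $i$. In that case define the \emph{shape}
\[
P(U,V)=\{(-i,h-i): u_i\le h<v_i\}\subset\mathbb Z^2 .
\]
This is a skew Young diagram in matrix coordinates, and every skew diagram is a translate of such a shape. We order cells componentwise. The cell $c=(c_1,c_2)$ lies on the \emph{diagonal} $h(c)=c_2-c_1$, and we abbreviate $L(h(c))$ to $L(c)$. Let $|d-b|$ denote the taxicab distance between two cells.

Let $f_B(h)$ be the number of cells of a shape $B$ on diagonal $h$, and put $\Delta f(h)=f(h)-f(h-1)$. Then
\begin{equation}\label{eq:diag}
\Delta f_{P(U,V)}=\one_U-\one_V .
\end{equation}
A shape is convex: it contains every cell lying between two of its cells. Cells on equal or adjacent diagonals are comparable, so the connected components of $B$ correspond to the maximal intervals on which $f_B>0$. The order ideals of $P(U,V)$ are the shapes $P(U,U')$ with $U\le U'\le V$, and their complements are the filters $P(U',V)$.

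Call a strip of $H_a$ a \emph{source} if either $L$ leans west there and it has no western dent, or $L$ leans east there and it has a western dent. Define \emph{sinks} in the same way using $R$ and the eastern dents. Let $S$ and $E$ be the sets of sources and sinks. They do not depend on $a$.

For compatible profiles $L\le R$, let $A(L,R)$ be the $N\times N$ matrix obtained by multiplying the factors
\[
\mathrm{Id}+w(x)\,\mathbf e_{h,h+1},\qquad 0<h<N,\quad L(h)<x<R(h),\quad x\not\equiv L(h)\pmod 2,
\]
in order of increasing $x$, where $\mathbf e_{h,h+1}$ is a matrix unit. Factors with the same $x$ commute. We write $A_{U,V}$ for the minor of $A$ with rows $U$ and columns $V$. A \emph{filling} of a shape assigns to each cell $c$ an integer $x(c)\not\equiv L(c)\pmod 2$, and its weight is $\prod_c w(x(c))$. The next lemma is a form of the Lindstr\"om--Gessel--Viennot correspondence \cite{GV,Li}.

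\begin{lemma}\label{paths}
The minor $A(L,R)_{U,V}$ is zero unless $U\le V$. If $U\le V$, it is the total weight of the strictly increasing fillings of $P(U,V)$ with $L(c)<x(c)<R(c)$. Moreover $\M(H_a)=A(L-a,R+a)_{S,E}$ if $|S|=|E|$, and $\M(H_a)=0$ otherwise.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the minor is a sum over histories of the following process. Particles start in the strips $U$ and finish in the strips $V$. At the factor indexed by $(x,h)$, a particle may hop from strip $h$ to strip $h+1$, with weight $w(x)$, if the latter is empty. Record in the cell $(-i,h-i)$ the value of $x$ at which the $i$th particle crosses line $h$. This is a bijection from histories to the stated fillings.

A set of vertical lozenges is that of a tiling, necessarily unique, exactly when the remaining triangles of each strip form runs of even length. Read each vertical lozenge as a hop. The condition then says that hops into and out of each strip alternate, with the strip occupied at its west end exactly when it is a source, and at its east end exactly when it is a sink. So tilings are histories from $S$ to $E$.
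\end{proof}

\section{Main Results}

Lemma \ref{paths} shows that $H_a$ has tilings for large $a$ if $|S|=|E|$ and $S\le E$, and for no $a$ otherwise. We assume these conditions from now on, and put $P=P(S,E)$. For $j\ge1$ let
\[
P_j=\{c\in P: c+(j-1,j-1)\in P\}.
\]
This set is convex, and meets diagonal $h$ exactly when $f_P(h)\ge j$. We call its connected components the \emph{layers} of \emph{level} $j$. Let $\ell(\Theta)$ be the number of diagonals met by a layer $\Theta$, so that $\sum_\Theta\ell(\Theta)=|P|$. (The layers occupy the same diagonals as the ribbons in the Lascoux--Pragacz decomposition of $P$ \cite{LP}.) Define
\[
K(\Theta)=\{k\in\mathbb Z: |2k-L(b)+R(d)|\le|d-b|\text{ for some cells } b\le d\text{ of }\Theta\}.
\]
We will see in Lemma \ref{tight} that $K(\Theta)$ is an interval with at most $\ell(\Theta)$ elements. The \emph{defect} of the family $H_a$ is
\[
\delta=\sum_\Theta\bigl(\ell(\Theta)-|K(\Theta)|\bigr).
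\]

\begin{theorem}\label{main}
There is a Laurent polynomial $Q(\tau)=\sum_{i=0}^{\delta}Q_i\tau^{2i-\delta}$, with coefficients $Q_i\in\mathbb Q(q)[X,Y]$, such that for all $a$
\[
\M(H_a)=Q(q^a)\prod_{\Theta}\ \prod_{k\in K(\Theta)}\br{a-k},
\]
where $\Theta$ runs over all layers. For the volume weight, $Q_0Q_\delta\ne0$, and $Q$ has no root $\gamma q^r$ with $\gamma\in\mathbb C^*$ and $r\in\mathbb Q$.
\end{theorem}

For example, let $L(h)=h-N$ and $R(h)=N-h$. Taking $b=d$ shows that $K(\Theta)$ contains $h-N$ for each diagonal $h$ of $\Theta$. Hence $\delta=0$, and $\M(H_a)$ is a factor independent of $a$ times
\[
\prod_{i=1}^{N-1}\br{a+i}^{\,i-n_i},
\]
where $n_i$ is the number of dents in the top $i$ strips. This is Lai's theorem. Condon's hexagons arise by filling the lower ends of both sides with dents and discarding forced lozenges, so the plain count gives his theorem. In general the plain count behaves as follows.

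\begin{corollary}\label{plain}
The number of tilings of $H_a$ is $\prod_\Theta\prod_{k\in K(\Theta)}(a-k)$ times a polynomial in $a$ of degree exactly $\delta$. Its leading coefficient is $e(P)/|P|!$, where $e(P)$ is the number of standard Young tableaux of shape $P$.
\end{corollary}

Say that the family $H_a$ \emph{has a product formula} if, for the volume weight, $\M(H_a)$ is a factor independent of $a$, times a power of $q^a$, times a fixed product or quotient of terms $1-\gamma q^{r+na}$ with $n$ a positive integer. By Theorem \ref{main} this happens exactly when $\delta=0$, and then there is a product formula for all $X,Y$.

If $f_P(h)=0$, then no lozenge of any tiling crosses line $h$. The region splits there, and the defects of the two parts add. It is therefore enough to treat \emph{indecomposable} families, those with $N\ge 2$ and $f_P(h)>0$ for $0<h<N$. The \emph{west active strips} are those from the lowest non-source up to the highest source, inclusive. The \emph{east active strips} are those from the lowest sink up to the highest non-sink. Either set may be empty.

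\begin{theorem}\label{class}
An indecomposable family has a product formula if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $L$ leans in one direction in all west active strips, and $R$ leans in the opposite direction in all east active strips.
\item[(ii)] $L$ and $R$ lean in one common direction in all their respective active strips, each of $S$ and $E$ consists of exactly two runs of consecutive strips, and the upper run of $S$ begins immediately above the last strip of the lower run of $E$.
\end{enumerate}
\end{theorem}

A block of consecutive dents along a side of a hexagon forces lozenges that complete it to a triangular notch.

\begin{corollary}\label{hex}
Let $H_a$ be an indecomposable family of dented hexagons.
\begin{enumerate}
\item[(a)] If both western sides or both eastern sides have dents, there is no product formula. This includes all hexagons with three or four dented sides.
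\item[(b)] If all dents are on the northwest and northeast sides, or all are on the southwest and southeast sides, there is a product formula.
\item[(c)] Suppose exactly two opposite sides have dents, and no dent touches the west or east corner. There is a product formula if and only if each of these sides has a single block of dents, and the horizontal sides of the two notches lie on the same line.
\end{enumerate}
\end{corollary}

The condition on the corners in (c) loses nothing, since dents there only force lozenges and lengthen the neighboring side. The product formulas in (c) are not new: these regions are among the doubly-intruded hexagons of Ciucu and Lai \cite{CL}. What is new is that the list is complete.

Our last statement bears on the search for a hook-content formula for skew shapes; see \cite[Section 8]{MPP}.

\begin{corollary}\label{schur}
Regard $s_{\lambda/\mu}(1,q,\dots,q^{a-1})$ as a polynomial in $q^a$. The multiplicity of the root $q^k$ is the number of layers of $\lambda/\mu$ whose longest row has more than $-k$ cells and whose longest column has more than $k$ cells. All roots are powers of $q$ if and only if each connected component of $\lambda/\mu$ is a straight shape, a straight shape rotated by $180^\circ$, or a rectangle from which rectangles have been removed at two opposite corners so as to leave equally many full rows and full columns.
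\end{corollary}

\section{Groundwork}

We first compute the entries of $A(L,R)$. This is essentially the evaluation for a single path used by Fulmek \cite{Fu}. Put $\varphi(y)=Xq^y-Yq^{-y}$.

\begin{lemma}\label{entry}
The matrix $A(L,R)$ is upper unitriangular. For $n=e-s\ge1$, put $l=L(s)$, $r=R(e-1)$ and $r_i=r+2i-n-1$. Then
\begin{equation}\label{eq:entry}
A(L,R)_{s,e}=\prod_{i=1}^n\frac{\varphi(r_i)-\varphi(l)}{q^i-q^{-i}}
=\prod_{i=1}^n\frac{\br{(r_i-l)/2}}{\br i}\,w\Bigl(\frac{r_i+l}2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The two products agree factor by factor. The entry is the sum $G_n(l,r)$ of $w(x_1)\cdots w(x_n)$ over all $l<x_1<\dots<x_n<r$ with $x_i\equiv l+i\pmod2$. Indeed, the bounds on the intermediate lines are automatic, because profiles change by $1$ at each step. Since $L\le R$, we have $r\ge l-n+1$. For $|r-l|\le n-1$ the sum is empty and some $r_i$ equals $l$, so both sides vanish. Both sides also satisfy
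\[
G_n(l,r+2)-G_n(l,r)=w(r+1)\,G_{n-1}(l,r+1),\qquad G_0=1.
\]
For the product this follows from $\varphi(y+n)-\varphi(y-n)=(q^n-q^{-n})w(y)$. Now induct on $n$ and $r$.
\end{proof}

We use \eqref{eq:entry} to \emph{define} the unitriangular matrix $A(L+y,R+y')$ for arbitrary compatible profiles and formal shifts $y,y'$. Its entries are Laurent polynomials in $q^y$ and $q^{y'}$. For any three compatible profiles,
\begin{equation}\label{eq:comp}
A(L+y,C+y')\,A(C+y',R+y'')=A(L+y,R+y'').
\end{equation}
To see this, first take even integers with $y'-y$ and $y''-y'$ large. Two elementary factors fail to commute only if they lie on adjacent lines, and in that case a factor west of $C+y'$ has smaller $x$ than a factor east of it. So \eqref{eq:comp} holds for these shifts, and hence identically.

Since $A(C,C)=\mathrm{Id}$, we have $A(C,R)=A(R,C)^{-1}$. When $R\le C$, this is the product of the factors $\mathrm{Id}-w(x)\mathbf e_{h,h+1}$ in order of decreasing $x$. As in Lemma \ref{paths}, we conclude:
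\begin{equation}\label{eq:neg}
\parbox{.82\textwidth}{If $R\le C$ and $U\le V$, then $(-1)^{|P(U,V)|}A(C,R)_{U,V}$ is the total weight of the strictly decreasing fillings of $P(U,V)$ with $R(c)<x(c)<C(c)$.}
\end{equation}

Treat $a$ as a formal shift, and put
\[
\cM(\tau)=A(L-a,R+a)_{S,E},\qquad \tau=q^a .
\]
For $c\in P$ define
\begin{equation}\label{eq:ab}
\alpha(c)=1+\max_{b\le c}\bigl(L(b)+|c-b|\bigr),\qquad
\beta(c)=1+\max_{d\ge c}\bigl(R(d)+|d-c|\bigr),
\end{equation}
where $b,d\in P$. Then $\alpha$ is the least strictly increasing filling that exceeds $L$, on $P$ or on any ideal of $P$. Likewise $\beta$ is the least strictly decreasing filling that exceeds $R$, on $P$ or on any filter. The difference $\alpha-\beta$ is even and strictly increasing.

The next lemma applies to any compatible profiles and any sets $S\le E$.

\begin{lemma}\label{initial}
Use the volume weight. The coefficients of $\tau^{|P|}$ and $\tau^{-|P|}$ in $\cM$ are nonzero. For $r\in\mathbb Q$ and an indeterminate $\gamma$, the lowest term of $\cM(\gamma q^r)$ as a series in $q$ is
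\[
\pm\gamma^{i}(1-\gamma^2)^{t}\,q^{W},\qquad W=\sum_{c\in P}\min\bigl(\alpha(c)-r,\ \beta(c)+r\bigr).
\]
Here $i\in\mathbb Z$, and $t$ is the number of cells with $\alpha(c)-\beta(c)=2r$. Each row of $P$ contains at most one such cell.
\end{lemma}

\begin{proof}
Let $a$ be an even integer, and write $A(L-a,R+a)=A(L-a,C)A(C,R+a)$ with $C$ far to the east. Apply Cauchy--Binet, Lemma \ref{paths} and \eqref{eq:neg}, and let $C\to+\infty$ in the $q$-adic topology. This gives
\begin{equation}\label{eq:expand}
\cM(\tau)=\sum_{I}\tau^{-|I|}(-\tau)^{|P\setminus I|}\,F_I\,F'_{P\setminus I},
\end{equation}
summed over the ideals $I$ of $P$. Here $F_I$ is the total weight of the strictly increasing fillings of $I$ exceeding $L$, and $F'_J$ that of the strictly decreasing fillings of $J$ exceeding $R$. Equation \eqref{eq:expand} holds for infinitely many $\tau$, so it holds identically. Taking $I=\emptyset$ and $I=P$ proves the first claim.

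The lowest terms of $F_I$ and $F'_J$ are $q^{\sum_I\alpha}$ and $q^{\sum_J\beta}$. So at $\tau=\gamma q^r$, the ideals contributing the lowest power of $q$ are the sets $I$ with
\[
\{\alpha-\beta<2r\}\subseteq I\subseteq\{\alpha-\beta\le2r\}.
\]
All such sets are ideals, and the $t$ optional cells form an antichain, because $\alpha-\beta$ is strictly increasing. Each optional cell contributes a factor $\gamma^{-1}-\gamma$.
\end{proof}

Along the order of $P$, the function $\alpha-R$ weakly increases and $\beta-L$ weakly decreases. Therefore
\[
P^+=\{c:\alpha(c)<R(c)\}\quad\text{and}\quad P^-=\{c:\beta(c)<L(c)\}
\]
are an ideal and a filter respectively. The first lies on diagonals where $L<R$, and the second on diagonals where $L>R$. By parity, the remaining cells form the shape
\[
Z=\{c\in P:\alpha(c)>R(c),\ \beta(c)>L(c)\}.
\]

\begin{lemma}\label{bad}
Let $\Theta$ be a layer of level $j$. Then $0\in K(\Theta)$ if and only if $f_Z(h)\ge j$ for some diagonal $h$ of $\Theta$.
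\end{lemma}

\begin{proof}
By the monotonicity just noted, the second condition says that some $c\in\Theta$ has $\alpha(c)>R(c)$ and $\beta(c')>L(c')$, where $c'=c+(j-1,j-1)$. By convexity, the cells $b\le c$ of $P$ lie in $\Theta$, and the cells $d'\ge c'$ of $P$ are the translates by $(j-1,j-1)$ of the cells $d\ge c$ of $\Theta$. So by \eqref{eq:ab}, the condition says that there are cells $b\le c\le d$ of $\Theta$ for which both
\[
\xi(c)=L(b)+|c-b|-R(c)\quad\text{and}\quad\eta(c)=R(d)+|d-c|-L(c)
\]
are nonnegative. We claim that for given $b\le d$, such a $c$ exists exactly when $|L(b)-R(d)|\le|d-b|$, that is, when $\xi(d)\ge0$ and $\eta(b)\ge0$.

The function $\xi$ weakly increases and $\eta$ weakly decreases, which gives one direction. For the other, note that $\xi$ and $\eta$ are even and change by at most $2$ between adjacent cells. Also $\xi+\eta\ge0$, since $L(b)+|c-b|\ge L(c)$ and $R(d)+|d-c|\ge R(c)$. On a saturated chain from $b$ to $d$, let $c$ be the last cell with $\eta(c)\ge0$. If $c=d$ we are done. Otherwise the next cell has $\eta\le-2$ and hence $\xi\ge2$, so $\xi(c)\ge0$.
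\end{proof}

\section{Proof of Theorem \ref{main}}

Let $m_k$ be the number of layers $\Theta$ with $k\in K(\Theta)$. The theorem will follow quickly from the next proposition.

\begin{proposition}\label{order}
For every integer $k$, the function $\cM(\tau)$ vanishes to order at least $m_k$ at $\tau=q^k$. For the volume weight the order is exactly $m_k$.
\end{proposition}

The idea is to cut the region along the eastern envelope of its two boundaries, which may cross at the width in question. This expresses the leading coefficient as a signed sum, in which one term has a lower power of $q$ than all the others.

\begin{proof}
Replacing $L,R$ by $L-k,R+k$, we may assume $k=0$. Put $m=m_0$.

\medskip\noindent\emph{The lower bound.}
Let $C=\max(L,R)$, which is a profile, and let $D=A(C-a,C+a)$. By \eqref{eq:comp} and Cauchy--Binet,
\begin{equation}\label{eq:three}
\cM(\tau)=\sum_{S\le U\le V\le E}A(L-a,C-a)_{S,U}\;D_{U,V}\;A(C+a,R+a)_{V,E}.
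\end{equation}
The outer matrices are $A(L,C)$ and $A(C,R)$ with $X,Y$ multiplied by powers of $\tau$. Put $I=P(S,U)$ and $J=P(V,E)$. By Lemma \ref{paths} and \eqref{eq:neg}, a term vanishes unless $\alpha<C$ on $I$ and $\beta<C$ on $J$. Since $\alpha>L$ and $\beta>R$, this means $I\subseteq P^+$ and $J\subseteq P^-$. Call such a pair $(U,V)$ \emph{feasible}, and write $f=f_{P(U,V)}$. Then
\[
f_Z\le f\le f_P .
\]
The function $f$ determines the pair, because $P^+$ and $P^-$ lie on different diagonals.

At $\tau=1$ we have $D=\mathrm{Id}$, so $D=\mathrm{Id}+(\tau-1)D'+O((\tau-1)^2)$ for some matrix $D'$. As in Stanley's argument \cite[Section 3]{St}, divide each row indexed by $U\setminus V$ by $\tau-1$ and expand along the other rows. With $n=|U\setminus V|$, this gives
\begin{equation}\label{eq:D}
D_{U,V}=\pm(\tau-1)^n\,D'_{U\setminus V,\,V\setminus U}+O\bigl((\tau-1)^{n+1}\bigr).
\end{equation}

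Call a maximal interval of the set $\{f\ge j\}$ a \emph{run} of level $j\ge1$. By \eqref{eq:diag}, $U\setminus V$ is the set of left endpoints of the runs, and $V\setminus U$ is the set of their right endpoints increased by $1$. In particular $n$ is the total number of runs. Since $f\le f_P$, each run of level $j$ lies among the diagonals of a single layer of level $j$. By Lemma \ref{bad} and $f\ge f_Z$, each of the $m$ layers with $0\in K(\Theta)$ receives at least one run. Hence $n\ge m$, which proves the lower bound.

\medskip\noindent\emph{The least optimal pair.}
Call a feasible pair \emph{optimal} if $n=m$. For a layer $\Theta$ of level $j$ with $0\in K(\Theta)$, let $\Lambda_\Theta$ be the smallest interval containing all diagonals $h$ of $\Theta$ with $f_Z(h)\ge j$. An optimal pair has exactly one run for each such layer, and that run contains $\Lambda_\Theta$.

Put $f^*=\sum_\Theta\one_{\Lambda_\Theta}$, summed over these $m$ layers. Intervals $\Lambda_\Theta$ of the same level are disjoint and non-adjacent, and each interval of level $j+1$ lies in one of level $j$. So the $\Lambda_\Theta$ are the runs of $f^*$. We have $f_Z\le f^*\le f_P$, and $f^*\le f$ for every optimal pair.

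We show that $f^*$ comes from a feasible pair. If $h$ is the left endpoint of an interval $\Lambda_\Theta$ of level $j$, then $f_Z(h-1)<j\le f_Z(h)$. Hence $\Delta f_Z(h)=1$ and $j=f_Z(h)$. Together with the same argument for right endpoints, this gives
\[
\Delta f^*(h)\in\{0,\ \Delta f_Z(h)\}\quad\text{for all }h.
\]
Let $g=f_P-f^*$ on lines where $L\le R$, and $g=0$ on lines where $L\ge R$. These agree where $L=R$, since $f_Z=f_P$ there. Write $P^+=P(S,U_0)$.

The two lines bounding a strip either both satisfy $L\ge R$ or both satisfy $L\le R$. In the first case $\one_S-\Delta g=\one_S$ at that strip. In the second case $\one_S-\Delta g=\one_E+\Delta f^*$, which equals either $\one_E$ or $\one_E+\Delta f_Z=\one_{U_0}$. Thus $\one_S-\Delta g$ is the indicator function of a set $U^*$. Since $0\le g\le f_{P^+}$, we have $S\le U^*\le U_0$. So $I^*=P(S,U^*)$ lies in $P^+$, and $f_{I^*}=g$.

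The symmetric construction gives a filter $J^*=P(V^*,E)\subseteq P^-$ with $f_P-f^*$ cells on each diagonal where $L\ge R$. The pair $(U^*,V^*)$ is then optimal, and its function is $f^*$.

\medskip\noindent\emph{Absence of cancellation.}
Now use the volume weight, and call the lowest exponent of $q$ in a nonzero series its \emph{valuation}. By \eqref{eq:three} and \eqref{eq:D}, the coefficient of $(\tau-1)^m$ in $\cM$ is
\begin{equation}\label{eq:lead}
\sum_{(U,V)\text{ optimal}}\pm A(L,C)_{S,U}\;D'_{\bar U,\bar V}\;A(C,R)_{V,E},
\qquad \bar U=U\setminus V,\quad \bar V=V\setminus U .
\end{equation}
The two outer minors are nonzero, with valuations $\sum_I\alpha$ and $\sum_J\beta$.

For the middle minor, consider the shape $B_f=P(\bar U,\bar V)$. It has $f(h)$ cells on diagonal $h$, and it has only $m$ rows. By \eqref{eq:D}, applied to $\bar U$ and $\bar V$, the minor $D_{\bar U,\bar V}$ is divisible by $(\tau-1)^m$, and the quotient equals $\pm D'_{\bar U,\bar V}$ at $\tau=1$. Apply Lemma \ref{initial} to this minor, with $r=0$ and both profiles equal to $C$. Its lowest coefficient in $q$ is $\pm\tau^i(1-\tau^2)^t$, where $t\le m$ because there are $m$ rows. Divisibility forces $t=m$. Therefore $D'_{\bar U,\bar V}$ is nonzero, with valuation
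\[
W(f)=\sum_{c\in B_f}\min\bigl(\alpha_f(c),\beta_f(c)\bigr),
\]
where $\alpha_f,\beta_f$ are given by \eqref{eq:ab} for the shape $B_f$ and the profiles $C,C$.

The runs of $f$ correspond bijectively to those of $f^*$, and contain them. Comparing endpoints gives $\bar U\le\bar U^*$ and $\bar V^*\le\bar V$, so $B_{f^*}\subseteq B_f$. Enlarging a shape cannot decrease the maxima in \eqref{eq:ab}, and both $\alpha_f$ and $\beta_f$ are at least $C+1$. Hence
\[
W(f)\ \ge\ W(f^*)+\sum_h\bigl(f(h)-f^*(h)\bigr)\bigl(C(h)+1\bigr).
\]
On the other hand, $I\subseteq I^*$ and $J\subseteq J^*$. The sets $I^*\setminus I$ and $J^*\setminus J$ together have $f(h)-f^*(h)$ cells on diagonal $h$. We have $\alpha\le C-1$ on the first set and $\beta\le C-1$ on the second. So the valuation of the term for $f$ in \eqref{eq:lead} exceeds that of the term for $f^*$ by at least
\[
2\sum_h\bigl(f(h)-f^*(h)\bigr).
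\]
This is positive unless $f=f^*$. Thus \eqref{eq:lead} has a unique term of least valuation, and is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:entry}, the $(s,e)$ entry of $A(L-a,R+a)$ is $\tau^{s-e}$ times a polynomial in $\tau^2$ of degree at most $e-s$. In each nonzero term of the minor $\cM$, the numbers $e-s$ add up to $|P|$. So $\tau^{|P|}\cM$ is a polynomial in $\tau^2$ of degree at most $|P|$. By Proposition \ref{order}, it is divisible by $\prod_k(\tau^2-q^{2k})^{m_k}$. Since $\br{a-k}$ is a constant multiple of $\tau^{-1}(\tau^2-q^{2k})$, and $\sum_km_k=|P|-\delta$, the factorization follows.

For the volume weight, Lemma \ref{initial} gives $Q_0Q_\delta\neq0$. It also shows that $\cM(\gamma q^r)=0$ requires $\gamma=\pm1$ and $t>0$, and the latter requires $r\in\mathbb Z$. Proposition \ref{order} gives $Q(q^r)\ne0$ for every integer $r$, and $Q(-\tau)=\pm Q(\tau)$.
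\end{proof}

\begin{proof}[Proof of Corollary \ref{plain}]
Choose distinct large integers $a_0,\dots,a_\delta$. Lagrange interpolation gives
\[
Q(q^a)=\sum_{i=0}^\delta Q(q^{a_i})\prod_{j\ne i}\frac{\br{a-a_j}}{\br{a_i-a_j}} .
\]
Put $X=Y=\frac12$ and let $q\to1$. Each $Q(q^{a_i})$ has a finite limit by Theorem \ref{main}, so $Q(q^a)$ tends to a polynomial in $a$ of degree at most $\delta$. By Lemma \ref{paths}, the number of tilings is asymptotic to $a^{|P|}$ times the volume $e(P)/|P|!$ of the order polytope of $P$. This determines the degree and the leading coefficient.
\end{proof}

\section{Regions with Product Formulas}

Call a layer $\Theta$ \emph{tight} if $|K(\Theta)|=\ell(\Theta)$. Call it \emph{crossed} if one of its rows meets all its columns and one of its columns meets all its rows. Let $b_N$ and $b_W$ be its minimal cells in the top row and the first column. Let $d_S$ and $d_E$ be its maximal cells in the bottom row and the last column. The \emph{west strips} of $\Theta$ are the strips between lines $h(b_W)$ and $h(b_N)$, and its \emph{east strips} are those between lines $h(d_S)$ and $h(d_E)$.

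\begin{lemma}\label{tight}
The set $K(\Theta)$ is an interval with at most $\ell(\Theta)$ elements. The layer is tight if and only if $L$ leans in one direction in all its west strips, $R$ leans in one direction in all its east strips, and either these directions can be taken opposite or $\Theta$ is crossed.
\end{lemma}

\begin{proof}
The set $K(\Theta)$ is the union of the integer intervals $K(b,d)$ with endpoints $\frac12\bigl(L(b)-R(d)\pm|d-b|\bigr)$. These intervals grow when $b$ decreases or $d$ increases. In particular $K(b,d)$ contains the nonempty sets $K(b,b)$ and $K(d,d)$. Since $\Theta$ is connected, the union is an interval.

Let its maximum come from $b\le d$ and its minimum from $b'\le d'$, where we may take $b,b'$ minimal and $d,d'$ maximal. With $\sigma(c)=c_1+c_2$,
\[
2\bigl(|K(\Theta)|-1\bigr)=\bigl[L(b)-L(b')-\sigma(b)-\sigma(b')\bigr]+\bigl[R(d')-R(d)+\sigma(d)+\sigma(d')\bigr].
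\]
Since $L(b)-L(b')\le|h(b)-h(b')|$, the first bracket is at most $-2\min(b_1+b'_2,\,b_2+b'_1)$. Similarly the second is at most $2\max(d_1+d'_2,\,d_2+d'_1)$. If $\Theta$ has $\rho$ rows and $\kappa$ columns, the sum is therefore at most $2(\rho+\kappa-2)=2(\ell(\Theta)-1)$.

Equality holds exactly when both of the following are true.
\begin{itemize}
\item Either $(b,b')=(b_N,b_W)$ and $L$ leans east in all west strips, or $(b,b')=(b_W,b_N)$ and $L$ leans west in all of them.
\item Either $(d,d')=(d_S,d_E)$ and $R$ leans east in all east strips, or $(d,d')=(d_E,d_S)$ and $R$ leans west in all of them.
\end{itemize}
It remains to ask whether $b\le d$ and $b'\le d'$. For opposite directions these inequalities read $b_N\le d_E$ and $b_W\le d_S$, which always hold. For equal directions they read $b_N\le d_S$ and $b_W\le d_E$, which say that $\Theta$ is crossed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
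We must decide when all layers are tight. The shape $P$ is connected, so it is itself a layer. Its minimal cells lie on the diagonals $h$ with $h\in S$ and $h+1\notin S$. Its maximal cells lie on those with $h\notin E$ and $h+1\in E$. So its west and east strips are the active strips.

A minimal cell of a layer of level $j$ is minimal in $P$, and a maximal cell becomes maximal in $P$ after adding $(j-1,j-1)$. Hence the west and east strips of every layer are among the corresponding active strips. By Lemma \ref{tight}, condition (i) makes all layers tight.

Suppose (i) fails. By Lemma \ref{tight}, $P$ is tight only if both sets of active strips are nonempty, $L$ and $R$ lean in one common direction on them, and $P$ is crossed. We may assume all this, since (ii) also implies it (see the last paragraph). Then $P$ is a $\rho\times\kappa$ rectangle with a nonempty diagram $\mu$ removed from its upper left corner and a nonempty rotated diagram $\nu$ removed from its lower right corner. Writing $\mu',\nu'$ for the conjugate partitions, it has
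\[
p=\kappa-\mu_1-\nu_1\ge1\ \text{ full columns and }\ p'=\rho-\mu'_1-\nu'_1\ge1\ \text{ full rows}.
\]

Let $n=\min(p,p')$. For $j\le n+1$, the shape $P_j$ is the $(\rho-j+1)\times(\kappa-j+1)$ rectangle with the same two diagrams removed. Its four extreme cells lie on the same diagonals as those of $P$. For $j\le n$ it is crossed, hence connected and tight. The shape $P_{n+1}$ is not crossed, so if it is connected then it is a layer that is not tight.

If $p\ne p'$, then $P_{n+1}$ has a full row or column and is connected. If $p=p'$, then $P_{n+1}$ contains an upper right and a lower left rectangle that touch at a corner, and these meet every diagonal except the one through that corner. So $P_{n+1}$ is disconnected exactly when it misses that diagonal, that is, when $\mu$ and $\nu$ are both rectangles. In that case all remaining layers are rectangles, and they are tight. We conclude that $\delta=0$ exactly when $\mu$ and $\nu$ are rectangles and $p=p'$.

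Finally we translate this condition. The diagrams $\mu$ and $\nu$ are nonempty rectangles exactly when $S$ and $E$ each have two runs, say $S=[1,s_0]\cup[s,s_1]$ and $E=[e_0,e]\cup[e_1,N]$. The definition of $P(S,E)$ then gives
\[
\kappa-\mu_1-\nu_1=s_0+e_0-s,\qquad \rho-\mu'_1-\nu'_1=s_0+e_0-e-1 .
\]
These are equal exactly when $s=e+1$. Their common value is then $f_P(e)\ge1$, so $P$ is crossed. This is condition (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{hex}]
A southwest dent is a non-source and a northwest dent is a source. If both occur, then both strips are active and $L$ leans differently in them, so there is no product formula. If the southwest side has no dents, $L$ leans east in all west active strips. If the northwest side has none, it leans west in all of them. In the same way, dents on both eastern sides rule out a product formula. The profile $R$ leans west in all east active strips if the southeast side has no dents, and east if the northeast side has none. This proves (a) and (b).

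In (c) we may assume, by reflection, that the dents are on the northwest and southeast sides. Both sets of active strips are nonempty and both profiles lean east in them, so (i) fails. The set $S$ consists of the strips along the southwest side and those of the northwest dents. The set $E$ consists of the strips of the southeast dents and those along the northeast side. So (ii) is the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{schur}]
Take $L(h)=R(h)=h$, and choose the dents so that $P$ is a translate of $\lambda/\mu$. The substitution $x(c)=2T(c)+h(c)-1-a$ turns the fillings that count tilings of $H_a$ into the semistandard tableaux $T$ with entries at most $a$. So for the volume weight, $\M(H_a)$ is a monomial in $q$ and $q^a$ times $s_{\lambda/\mu}(1,q^2,\dots,q^{2a-2})$. Here $K(b,d)=[b_2-d_2,\ d_1-b_1]$, so the multiplicities follow from Theorem \ref{main}.

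Both profiles always lean east. Condition (i) of Theorem \ref{class} therefore says that a component has a single minimal cell or a single maximal cell. Condition (ii) gives the third type of shape.
\end{proof}

\section{Final Remarks}

As an example with dents on four sides, remove the vertical lozenges at the west and east corners of the hexagon with sides $a,3,3$. Here $S=\{1,2,4\}$, $E=\{3,5,6\}$, and $P$ is the shape $(3,3,2)/(1)$, with $e(P)=42$. The layer $P$ has $K=\{-3,-2,-1\}$, and there are two one-cell layers with $K=\{-2\}$. So $\delta=2$. There is one tiling for $a=0$ and there are $18$ for $a=1$, so by Corollary \ref{plain} the number of tilings is
\[
\tfrac1{120}(a+1)(a+2)^3(a+3)(a^2+4a+5).
\]

The variable $q$ is needed in the last assertion of Theorem \ref{main}, because the plain count can have accidental integer roots. For the shape $(8,2,2)/(1)$ in Corollary \ref{schur} we have $\delta=1$. From $s_{(8,2,2)/(1)}=s_{(8,2,1)}+s_{(7,2,2)}$ and the hook-content formula, the remaining factor at $q=1$ is
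\[
\frac{231(a+7)+385(a-1)}{11!}=\frac{616\,(a+2)}{11!}.
\]
Thus the theorem of Chen and Yang \cite{CY}, which says that no such accident occurs at $a=0$, does not extend to the other integers when $q=1$.

We have not treated dents on the two horizontal sides, whose lengths change with $a$. In particular, hexagons with dents on three alternate sides are outside our theorems. New factors appear there: in the formula of Cohn, Larsen and Propp \cite{CLP}, two dents held at fixed distances from opposite ends of the base contribute a linear factor that vanishes when they collide. We do not know the analogue of Theorem \ref{main} for such regions.

\end{document}
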